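\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\upshape(\roman{enumi})}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\hol}{\lie{hol}}
\newcommand{\so}{\lie{so}}
\newcommand{\lsp}{\lie{sp}}
\newcommand{\la}{\lie a}
\newcommand{\ld}{\lie d}
\newcommand{\h}{\lie h}
\newcommand{\lk}{\lie k}
\newcommand{\lel}{\lie l}
\newcommand{\p}{\lie p}
\newcommand{\q}{\lie q}
\newcommand{\ls}{\lie s}
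\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\CP}{\mathbb C\mathrm P}

\begin{document}

\begin{center}
\LARGE\bfseries The Gauduchon connections with parallel torsion
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the complete simply-connected Hermitian manifolds on which a Gauduchon connection, other than those of Chern and Bismut, has parallel torsion. The non-K\"ahler factors are complex simple Lie groups, certain twistor spaces and the exceptional space $\Spin_0(7,1)/G_2$. This solves the classification problem of Ni and Zheng for Gauduchon connections with parallel torsion and curvature, and confirms their expectation that such a connection is flat when its Ricci tensor vanishes. We also show that their corresponding conjecture for the Bismut connection fails from complex dimension five onwards.
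\end{abstract}

\tableofcontents

\section{Introduction}

Hermitian symmetric spaces are distinguished among K\"ahler manifolds by having parallel curvature, and it is natural to look for their non-K\"ahler counterparts. To do so one must first choose a connection. Gauduchon \cite{Gauduchon} showed that a Hermitian manifold $(M,g,J)$ carries a canonical line of connections preserving $g$ and $J$,
\[
\nabla^t=\bigl(1-\tfrac t2\bigr)\nabla^c+\tfrac t2\nabla^b,\qquad t\in\bR,
\]
passing through the Chern connection $\nabla^c$ and the Bismut connection $\nabla^b$. The connection $\nabla^1$ is the Hermitian projection of the Levi-Civita connection, and $\nabla^{2/3}$ has the smallest torsion. One calls $\nabla^t$ \emph{Ambrose--Singer} if its torsion and curvature are parallel. When $M$ is complete and simply-connected, this makes $M$ homogeneous \cite{AS}.

Two points of the line have received most of the attention. For $t=0$, Ni and Zheng \cite{NZ} showed that the Ambrose--Singer condition gives products of complex Lie groups and Hermitian symmetric spaces, and Ni \cite{Ni} found a local normal form assuming only that the torsion is parallel. For $t=2$ we refer to Zhao and Zheng \cite{ZZ} and to Barbaro and Pediconi \cite{BP}.

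For $t\ne0,2$, Lafuente and Stanfield \cite{LS} proved that a compact manifold with flat $\nabla^t$ is K\"ahler. Ni and Zheng observed that complex simple Lie groups give non-flat Ambrose--Singer examples. They proved that compact examples are balanced, and are flat if the first and third Ricci curvatures both vanish \cite[Theorem~1.10]{NZ}. They left two problems open \cite[\S1]{NZ}: to classify the manifolds for which $\nabla^t$ is Ambrose--Singer, and to decide whether vanishing of the third Ricci curvature alone forces flatness. The closest later result is due to Ni \cite{Ni}. It says that if a Hermitian connection has non-zero parallel torsion and complex irreducible holonomy, then its curvature is parallel and its holonomy is a complexified adjoint representation or $G_2$ acting on $\bC^7$.

We solve both problems. The classification needs no assumption on the holonomy or on the curvature.

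\begin{theorem}\label{thm:main}
Let $t\ne0,2$ and let $M$ be a complete simply-connected Hermitian manifold. Then $\nabla^t$ has parallel torsion if and only if $M$ is a product of Hermitian manifolds of the following kinds:
\begin{enumerate}
\item K\"ahler manifolds;
\item complex simple Lie groups with a standard metric;
\item for $t=2/3$, the space $\Spin_0(7,1)/G_2$;
\item for $t\ne1$, twistor spaces of quaternionic K\"ahler manifolds of reduced scalar curvature $\nu$, with fibres of Gauss curvature $t\nu/(t-1)>0$;
\item for $t<0$ or $t>1$, flag manifolds of height two, and for $0<t<1$, their non-compact duals, with a metric determined by $t$ up to scale;
\item for $t=1$, twistor families $F\times B$, where $B$ is a product of a Euclidean space and a hyperk\"ahler manifold, and $F$ is a compact Hermitian symmetric space of parallel complex structures on $B$.
\end{enumerate}
\end{theorem}

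Precise definitions are given in Section~\ref{sec:models}. The underlying spaces are known, and the main point is that the list is complete. In particular, the space (iii) was used by Qin and Tian \cite{QT} to obtain compact non-flat metrics of zero Chern holomorphic sectional curvature, and it realises the holonomy $G_2$ in \cite{Ni}.

Our approach has a parallel in the work of Castrill\'on L\'opez, Gadea and Swann \cite{CGS} on real hyperbolic space. They describe canonical connections through graphs of equivariant maps, recognise the holonomy algebra as the image of such a map, and then exploit the fact that this algebra is reductive. Equivariant maps appear twice in our argument. First, the $(2,0)$-part of the curvature of $\nabla^t$ is an equivariant map built from the torsion, and the reductivity of its image reduces the torsion to two types. Second, in the harder of these the torsion supplies an equivariant map $\varphi$, and adding $\varphi$ to $\nabla^t$ uncovers the Levi-Civita connection of a base manifold. The study of the resulting fibration is modelled on Nagy's work on nearly K\"ahler manifolds \cite{Nagy}; see also \cite{CMS}.

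Section~\ref{sec:connections} fixes notation and derives the curvature identities, and Section~\ref{sec:models} constructs the spaces in the theorem. The algebraic form of the torsion is found in Section~\ref{sec:algebras}. In Section~\ref{sec:fibrations} we build the fibration and complete the classification. The problems of Ni and Zheng are treated in Section~\ref{sec:consequences}, together with their conjecture for $t=2$.

\section{The Gauduchon connections}\label{sec:connections}

All manifolds are connected. Put $s=t/2$ and $D=\nabla^t$. Write $\Theta$ for the torsion of $D$, $R(a,b)=[D_a,D_b]-D_{[a,b]}$ for its curvature and $\hol$ for its holonomy algebra at a point $p$. The Ricci tensor $\Ric(b,c)=\tr(a\mapsto R(a,b)c)$ is the third Ricci curvature of \cite{NZ}.

We identify $(T_pM,J)$ with the Hermitian vector space $V=T^{1,0}_pM$ by $x=X+\bar X\mapsto X$. The Chern torsion $T$ is a skew-symmetric complex bilinear product on $V$, and we call $V$ the \emph{torsion algebra}. We write
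\begin{gather*}
XY=L_XY=T(X,Y),\qquad \Delta(X,Y)=[L_X,L_Y]+L_{XY},\\
\Jac(X,Y,Z)=(XY)Z+(YZ)X+(ZX)Y=(L_{XY}-[L_X,L_Y])Z.
\end{gather*}
In this notation $D=\nabla^c-A$, where $A_x=s(L_x-L_x^*)$. Equivalently, $A_X=sL_X$ and $A_{\bar X}=-sL_X^*$ on $V$. Thus
\begin{equation}\label{eq:torsion}
\Theta(x,y)=(1-2s)\,xy+s(L_x^*y-L_y^*x),
\end{equation}
or, separating types,
\begin{equation}\label{eq:types}
\Theta(X,Y)=(1-2s)XY,\qquad
\Theta(X,\bar Y)=-sL_Y^*X+s\overline{L_X^*Y}.
\end{equation}
In particular, $D\Theta=0$ if and only if $DT=0$.

\begin{lemma}\label{lem:recognise}
Suppose a connection $D$ on an almost Hermitian manifold preserves $g$ and $J$, and has torsion of the form \eqref{eq:torsion} for some skew-symmetric complex bilinear product. Then $J$ is integrable, the product is the Chern torsion and $D=\nabla^t$.
\end{lemma}

\begin{proof}
Define $A$ from the product as above. Then $D+A$ preserves $g$ and $J$, and its torsion is the product. Hence $T^{1,0}M$ is closed under brackets and $D+A$ is the Chern connection.
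\end{proof}

The Levi-Civita connection is $\nabla=D+S$, where
\begin{equation}\label{eq:S}
2g(S_ab,c)=-g(\Theta(a,b),c)+g(\Theta(b,c),a)-g(\Theta(c,a),b).
\end{equation}

\begin{lemma}\label{lem:split}
Let $M$ be complete and simply-connected with $DT=0$. If $V$ is an orthogonal sum of $\hol$-invariant ideals, then $M$ splits correspondingly as a product of Hermitian manifolds, each with $DT=0$.
\end{lemma}

\begin{proof}
The ideals extend to $D$-parallel subbundles. By \eqref{eq:torsion} and \eqref{eq:S}, the only non-zero components of $g(S_ab,c)$ have all three arguments in the same subbundle. So the subbundles are $\nabla$-parallel and de Rham's theorem applies. Moreover, $(\nabla_aJ)b=[S_a,J]b=0$ when $a$ and $b$ are tangent to different factors, so $J$ is a product too.
\end{proof}

We will change connections several times. If $\psi$ is a $D$-parallel one-form with values in endomorphisms, then the curvature of $D+\psi$ is
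\begin{equation}\label{eq:change}
R(a,b)+[\psi_a,\psi_b]+\psi_{\Theta(a,b)}.
\end{equation}
For an endomorphism $E$ of $V$, put $(E\cdot T)(X,Y)=E(XY)-(EX)Y-X(EY)$. Note that $(L_Z\cdot T)(X,Y)=-\Jac(X,Y,Z)$.

\begin{lemma}\label{lem:bianchi}
If $DT=0$, then on $V$ we have
\begin{gather}
(1-3s)\Jac=0,\qquad R(X,Y)=-\tfrac12s(1-s)\Delta(X,Y),\label{eq:R20}\\
\begin{split}
R(X,\bar Z)Y-R(Y,\bar Z)X={}&s(1-2s)(L_Z^*\cdot T)(X,Y)\\
&+s^2\bigl(L^*_{L_X^*Z}Y-L^*_{L_Y^*Z}X\bigr).
\end{split}\label{eq:R11}
\end{gather}
\end{lemma}

\begin{proof}
The curvature of $\nabla^c=D+A$ has type $(1,1)$, so \eqref{eq:change} gives
\[
\begin{split}
R(X,Y)&=-s^2[L_X,L_Y]-s(1-2s)L_{XY}\\
&=-\tfrac12s(1-s)\Delta(X,Y)-\tfrac12s(1-3s)\Jac(X,Y,\cdot).
\end{split}
\]
As $\Theta$ is parallel, the first Bianchi identity reads
\begin{equation}\label{eq:bianchi}
\sum_{\mathrm{cyclic}}R(a,b)c=\sum_{\mathrm{cyclic}}\Theta(\Theta(a,b),c).
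\end{equation}
For the arguments $X,Y,Z$ this is $(4s^2-s)\Jac=(1-2s)^2\Jac$, which proves \eqref{eq:R20}. For the arguments $X,Y,\bar Z$, the $(1,0)$-part of the left side is $R(Y,\bar Z)X-R(X,\bar Z)Y$. On the right side, \eqref{eq:types} gives
\begin{align*}
\Theta(\Theta(X,Y),\bar Z)^{1,0}&=-s(1-2s)L_Z^*(XY),\\
\Theta(\Theta(Y,\bar Z),X)^{1,0}&=s(1-2s)X(L_Z^*Y)+s^2L^*_{L_Y^*Z}X,
\end{align*}
and the third term is minus the second with $X$ and $Y$ exchanged. This is \eqref{eq:R11}.
\end{proof}

\section{The model spaces}\label{sec:models}

We now define the spaces (ii)--(vi) of Theorem~\ref{thm:main} and check that $\nabla^t$ has parallel torsion on each. Every metric may be multiplied by a positive constant.

Take a complex simple Lie group with Killing form $\kappa$, and let $\sigma$ be the conjugation of its Lie algebra in a compact real form. The \emph{standard metric} is the left-invariant metric $-\operatorname{Re}\kappa(x,\sigma y)$. Left-invariant fields are Chern parallel, so $xy=-[x,y]$ and
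\begin{equation}\label{eq:sigma}
L_X^*=-L_{\sigma X}.
\end{equation}
Each $A_x$ is therefore a derivation, and $DT=0$ for all $t$, as noted in \cite{NZ}. This is (ii).

For (iii) we use the description in \cite[\S5.2]{Ni}. For $a\in\bR^7$, let $\Lambda_a=a\times\cdot\in\so(7)$ and $v_a=\left(\begin{smallmatrix}0&a\\a^T&0\end{smallmatrix}\right)$. These span an invariant complement to $\lie g_2$ in $\so(7,1)$. Modulo $\lie g_2$ one has
\[
[\Lambda_a,\Lambda_b]\equiv-\Lambda_{a\times b},\qquad
[\Lambda_a,v_b]=v_{a\times b},\qquad
[v_a,v_b]\equiv-\tfrac13\Lambda_{a\times b}.
\]
Declare $Z_a=\Lambda_a+3iv_a$ to be of type $(1,0)$, with $g(Z_a,\bar Z_b)=a\cdot b$. The canonical connection of $\Spin_0(7,1)/G_2$ preserves this invariant structure. Its torsion is parallel and equal to minus the projected bracket, so
\[
\Theta(Z_a,Z_b)=-2Z_{a\times b},\qquad
\Theta(Z_a,\bar Z_b)=2Z_{a\times b}+2\bar Z_{a\times b}.
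\]
This is \eqref{eq:types} for $s=1/3$ and the product $Z_aZ_b=-6Z_{a\times b}$. By Lemma~\ref{lem:recognise}, the canonical connection is $\nabla^{2/3}$. Equation \eqref{eq:sigma} holds again, with $\sigma$ the anti-linear automorphism fixing each $Z_a$.

The other spaces come from the twistor construction, cf.~\cite{Bryant,OR}. Let $(B,g_B)$ be a Riemannian manifold with curvature $R^B$, and let $P$ be a $G$-structure preserved by the Levi-Civita connection, where $G\subset\SO(2m)$ is connected. Let $J$ be an orthogonal complex structure on $\bR^{2m}$ such that
\[
\lie g=\lel+\q,\qquad J\q=\q,
\]
where $\lel$ commutes and $\q$ anti-commutes with $J$. Let $G_J$ be the stabiliser of $J$. Then $M=P/G_J$ is a bundle of complex structures on the tangent spaces of $B$, and
\[
TM=P\times_{G_J}(\bR^{2m}+\q).
\]
Here $\bR^{2m}$ is horizontal and $a\in\q$ corresponds to the vertical vector $[a,J]$. Give $\q$ the complex structure $a\mapsto Ja$ and a $G_J$-invariant Hermitian inner product $g_\q$. With $J$ and $g_B$, this makes $M$ almost Hermitian.

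\begin{proposition}\label{prop:twistor}
Let $t\ne0$, and suppose that in every frame of $P$
\begin{equation}\label{eq:condition}
g_\q\bigl(R^B(x,y)_\q,a\bigr)=\frac{2(1-t)}t\,g_B(ax,y)
\quad\text{for all $a\in\q$.}
\end{equation}
Then $M$ is Hermitian and $\nabla^t$ has parallel torsion.
\end{proposition}

\begin{proof}
Let $\theta$ be the soldering form of $P$ and $\omega=\omega_\lel+\omega_\q$ the connection form. Over $M$, the soldering form is $(\theta,\omega_\q)$, and $\omega_\lel$ defines a connection $D$ for which all $G_J$-invariant tensors are parallel. Since $[\q,\q]\subset\lel$, the two structure equations of $\omega$ show that its torsion is
\[
\Theta(x,y)=R^B(x,y)_\q,\qquad \Theta(a,x)=-ax,\qquad \Theta(a,b)=0,
\]
for $x,y\in\bR^{2m}$ and $a,b\in\q$. Define $xy\in\q$ by $s\,g_\q(xy,a)=g_B(ax,y)$, and let products with a factor in $\q$ be zero. This product is complex bilinear and $G_J$-invariant, and $sL_x^*a=ax$. Condition \eqref{eq:condition} says that $R^B(x,y)_\q=(1-2s)xy$. Thus \eqref{eq:torsion} holds and Lemma~\ref{lem:recognise} applies.
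\end{proof}

For (iv), let $B$ be quaternionic K\"ahler of dimension $4r$. When $r=1$ this means Einstein and anti-self-dual. The reduced scalar curvature is $\nu=\operatorname{scal}/(4r(r+2))$, and the $\lsp(1)$-component of $R^B(x,y)$ is $-\frac\nu2\sum_\alpha g_B(I_\alpha x,y)I_\alpha$, see \cite[Chapter~14]{Besse}. Taking $G=\mathrm{Sp}(r)\mathrm{Sp}(1)$ and $J=I_1$ gives the usual twistor space \cite{Salamon}, with $\q$ spanned by $I_2$ and $I_3$. For $t\ne1$, condition \eqref{eq:condition} becomes
\[
g_\q(I_\alpha,I_\beta)=\frac{4(t-1)}{t\nu}\,\delta_{\alpha\beta}.
\]
As $[I_2,I_1]=-2I_3$, this says that the fibres have Gauss curvature $t\nu/(t-1)$.

For (v), let $\ls$ be a real Lie algebra with simple complexification and Killing form $\kappa$. Let $z\in\ls$ be such that $\ls=\lel+\q+\p$, where $\ad z=0$ on $\lel$, $(\ad z)^2=-4$ on $\q\ne0$ and $(\ad z)^2=-1$ on $\p\ne0$. Such gradings are obtained by marking in the Dynkin diagram either one node with coefficient $2$ in the highest root, or two nodes with coefficient $1$. If $\ls$ is compact, the adjoint orbit of $z$ is a \emph{flag manifold of height two}. If $(\lel+\q)+\p$ is a Cartan decomposition, the orbit is its \emph{non-compact dual}.

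In both cases the orbit arises from our construction, with $B$ the simply-connected symmetric space of the pair $(\ls,\lel+\q)$, $G$ its connected isotropy group and $J=\ad z|_\p$. Here $g_B=-\lambda\kappa|_\p$, with $\lambda>0$ exactly in the compact case, and $R^B(x,y)=-\ad[x,y]$. So \eqref{eq:condition} becomes
\[
g_\q=-\frac{2(t-1)}t\,\lambda\kappa|_\q,
\]
and this is positive definite precisely for the values of $t$ stated in (v).

For (vi), let $B$ be a complete simply-connected product of $\bR^{2k}$ and $r$ irreducible hyperk\"ahler manifolds, where $k,r\geqslant0$. Each component of the space of parallel orthogonal complex structures on $B$ is a copy of $\SO(2k)/\mathrm U(k)\times(\CP^1)^r$. Let $F$ be a compact totally geodesic complex submanifold of it; for the classification of such submanifolds see \cite{Satake,Ihara}. Then $F=K\cdot J$, where $K$ has Lie algebra $[\q,\q]+\q$ and $\q=J\q$ is a Lie triple system of parallel endomorphisms anti-commuting with $J$. Give $F$ any $K$-invariant metric. The \emph{twistor family} is the Riemannian product $F\times B$, whose complex structure at $(J',b)$ is that of $F$ on the first factor and $J'$ on the second. This is our construction for $G=K\cdot\Hol(B)$. Since $R^B(x,y)_\q=0$, condition \eqref{eq:condition} holds with $t=1$.

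\section{The torsion algebras}\label{sec:algebras}

In this section and the next we assume that $DT=0$ and $t\ne0,2$. The algebra $\h=\hol\otimes\bC$ acts on $V$ by derivations, and by \eqref{eq:R20} we have an equivariant map
\[
\Delta\colon\Lambda^2V\to\h.
\]
If $E$ and $E'$ are $\h$-invariant subspaces, the span $\Delta(E,E')$ is thus an ideal of $\h$. Any ideal $\la$ of $\h$ is a sum of simple ideals, which are closed under taking adjoints, and a subspace of the centre, which consists of normal operators. Writing $\ker\la$ for the common kernel, we obtain two facts:
\begin{itemize}
\item[(a)] $V=\la V+\ker\la$ is an orthogonal invariant decomposition;
\item[(b)] if all elements of $\la$ are nilpotent, then $\la=0$.
\end{itemize}

\begin{proposition}\label{prop:algebra}
Let $V$ be a finite-dimensional Hermitian vector space with a skew-symmetric complex bilinear product. Suppose that all $\Delta(X,Y)$ lie in the complexification $\h$ of a Lie algebra of skew-Hermitian derivations. Then $V$ is an orthogonal sum of $\h$-invariant ideals
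\[
V=V_0+V_1+\dots+V_k,
\]
with $(V_0V_0)V_0=0$ and $V_1,\dots,V_k$ simple.
\end{proposition}

\begin{proof}
Expanding the definition of $\Delta$ gives
\begin{gather}
\Delta(Y,Z)X+\Delta(Z,X)Y=-2(XY)Z,\label{eq:id1}\\
\Delta(X,Y)Y=2L_Y^2X.\label{eq:id2}
\end{gather}
Put $\ld=\Delta(V,V)$. By \eqref{eq:id1} we have $\ld V=(VV)V$, and this is an ideal of $V$. We use induction on $\dim V$. Let $I$ be a minimal non-zero invariant ideal and put $\la=\Delta(I,V)$.

Suppose first that $\la=0$. By \eqref{eq:id2}, all the operators $L_Y|_I$ have square zero. They therefore anti-commute and generate a nilpotent algebra. So $VI\ne I$, and minimality gives $VI=0$. In particular $I\subset\ker\ld$. By induction, $V/I\cong I^\perp$ has a decomposition of the required kind. The ideal $\ld V=(VV)V$ lies in $I^\perp$ by (a), so it projects isometrically onto the sum of the simple ideals of $V/I$. Its orthogonal complement $V_0$ is the preimage of the remaining summand, and so is an ideal. Finally, $(V_0V_0)V_0\subset V_0\cap\ld V=0$, which finishes this case.

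Now suppose that $\la\ne0$, and put $U=\ker\la$. Elements of $\la$ are derivations, so they commute with $L_u$ for $u\in U$. Hence $L_u$ preserves both $U$ and $\la V$. Equation \eqref{eq:id1} with $Z\in I$ gives $(VV)I\subset\la V$. Since $\la V\subset I\cap VV$, it follows that $\la V$ is closed under products. Thus $\la V$ is an invariant ideal, so $\la V=I$ and $V=I+U$.

We claim that $UI=0$. For $u\in U$ and $X\in I$ we have $\Delta(X,u)u=0$. By \eqref{eq:id2}, the operators $\ell_u=L_u|_I$ generate a nilpotent algebra, so $UI\ne I$. For $X,Y\in I$, the equation $\Delta(X,Y)u=0$ reads $u(XY)+(uX)Y=-X(uY)$. Therefore
\[
\Delta(u,X)|_I=-2L_X\ell_u.
\]
These operators commute with every $\ell_{u'}$, so on $I$ we have
\[
\Delta(u_1,X_1)\cdots\Delta(u_N,X_N)=(-2)^NL_{X_1}\cdots L_{X_N}\ell_{u_N}\cdots\ell_{u_1},
\]
which is zero for large $N$. They also vanish on $U$. Hence $\Delta(U,I)=0$ by (b), that is, $I(UI)=0$. Now $UI$ is an invariant ideal properly contained in $I$, and the claim follows.

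Thus $U$ is an ideal, to which induction applies. It remains to see that $I$ is simple. As $\la\ne0$, we have $II\ne0$, so $II=I$. Let $\mathcal R$ be the radical of the unital associative algebra generated by the operators $L_X|_I$. It is normalised by all automorphisms of $I$, so $\mathcal RI$ is a proper invariant ideal and must be zero. Hence $I$ is a direct sum of minimal ideals $I_\alpha$. From $II=I$ we get $I_\alpha I_\alpha=I_\alpha$, so each $I_\alpha$ is preserved by all derivations. By minimality there is only one summand.
\end{proof}

A skew-symmetric algebra is a \emph{Malcev algebra} if it satisfies the identity $\Jac(X,Y,XZ)=\Jac(X,Y,Z)X$. This holds whenever all $\Delta(X,Y)$ are derivations, as observed by Yamaguti \cite{Yamaguti}. Indeed, expanding both sides shows that
\[
(\Delta(X,Y)\cdot T)(X,Z)-2(\Delta(X,Z)\cdot T)(X,Y)
=3\Jac(X,Y,XZ)-3\Jac(X,Y,Z)X.
\]
We may therefore use the following result.

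\begin{theorem}[\cite{Sagle,Loos,Kuzmin}]\label{thm:malcev}
A finite-dimensional simple complex Malcev algebra is either a simple Lie algebra or is isomorphic to $\bC^7$ with the cross product. \qed
\end{theorem}

\begin{proposition}\label{prop:simple}
Let $V_i$ be a simple summand of the torsion algebra. Up to the scale of the metric, $V_i$ is isometrically isomorphic to the torsion algebra of one of the spaces \textup{(ii)} or \textup{(iii)}, and the latter requires $t=2/3$. For $X,Z\in V_i$ we have
\begin{equation}\label{eq:Rsimple}
R(X,\bar Z)|_{V_i}=\tfrac12s^2\Delta(X,\sigma Z).
\end{equation}
If $M$ is complete and simply-connected and $V=V_i$, then $M$ is the corresponding space \textup{(ii)} or \textup{(iii)}.
\end{proposition}

\begin{proof}
The cross product on $\bC^7$ has $\Jac\ne0$, so by \eqref{eq:R20} it can occur only for $s=1/3$. In both cases of Theorem~\ref{thm:malcev}, the algebra $\Der V_i$ is simple and acts irreducibly; for $\bC^7$ it is $\lie g_2\otimes\bC$. The ideal $\Delta(V_i,V_i)$ of $\Der V_i$ is non-zero by \eqref{eq:id1}, so it is everything. Thus $\hol|_{V_i}$ is a compact real form of $\Der V_i$. Any two such forms are conjugate by an automorphism of $V_i$, and each preserves a unique Hermitian metric up to scale. This proves the first statement. In particular, $V_i$ has an anti-linear automorphism $\sigma$, determined by \eqref{eq:sigma}.

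For $X,Y,Z\in V_i$ put $Z'=\sigma Z$. The right side of \eqref{eq:R11} is then
\[
s(1-2s)\Jac(X,Y,Z')+s^2\bigl((XZ')Y-(YZ')X\bigr)=s^2(XY)Z',
\]
where we have used $(1-3s)\Jac=0$. By \eqref{eq:id1}, the expression in \eqref{eq:Rsimple} is thus a solution of \eqref{eq:R11}. For fixed $Z$, let $C_X$ be the difference of the two sides of \eqref{eq:Rsimple}. Then $C_XY=C_YX$. Also, $C_X$ is a derivation, so it is skew for the non-degenerate form $\beta(X,Y)=\tr L_XL_Y$. The tensor $\beta(C_XY,Y')$ is symmetric in its first two arguments and skew in its last two, so it vanishes; compare the argument for $t=0$ in \cite[\S2]{Ni}. This proves \eqref{eq:Rsimple}.

When $V=V_i$, equations \eqref{eq:R20} and \eqref{eq:Rsimple} express $R$ through $g$, $J$ and $T$. So $DR=0$, and there is a unitary map from $T_pM$ to a tangent space of the model that matches torsion and curvature. A metric connection on a complete Riemannian manifold is geodesically complete. By \cite[Chapter~VI, Theorem~7.8]{KN} the map extends to an affine diffeomorphism, and this preserves the parallel tensors $g$ and $J$.
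\end{proof}

\section{Twistor fibrations}\label{sec:fibrations}

We turn to the summand $V_0$, and use real vectors. Put $W=V_0V_0$, and let $H$ be the orthogonal complement in $V_0$ of the annihilator $\{x\in V_0:xV_0=0\}$. Then $V_0$ is the orthogonal sum of the invariant ideal $H+W$ and an invariant ideal with zero product. Below, $x,y$ lie in $H$ and $w,w',w''$ lie in $W$.

Define an equivariant map
\[
\varphi\colon W\to\so(H),\qquad g(\varphi(w)x,y)=s\,g(w,xy).
\]
It is injective, the operators $\varphi(w)$ have zero common kernel, and complex bilinearity of the product gives $\varphi(Jw)=J\varphi(w)=-\varphi(w)J$. Equation \eqref{eq:torsion} becomes
\begin{equation}\label{eq:twostep}
\Theta(x,y)=(1-t)\,xy,\qquad \Theta(w,x)=-\varphi(w)x,\qquad \Theta(w,w')=0.
\end{equation}
Put $\q=\varphi(W)$ and $\lk=[\q,\q]+\q$. On $\so(H)$ we use the inner product $(a,b)=-\frac12\tr ab$.

\begin{lemma}\label{lem:k}
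The space $\lk$ is a semi-simple Lie algebra normalised by $J$. If $\varphi_i$ are the components of $\varphi$ in the simple ideals $\lk_i$, then
\begin{equation}\label{eq:mu}
g(w,w')=\sum_i\mu_i\,(\varphi_iw,\varphi_iw')
\end{equation}
for some $\mu_i>0$. Moreover, $\Ric(w,w)>0$ for $w\ne0$.
\end{lemma}

\begin{proof}
The curvature preserves $H$ and $W$. The $H$-component of \eqref{eq:bianchi} for the arguments $w,w',x$ gives $R(w,w')|_H=-[\varphi w,\varphi w']$. By equivariance,
\begin{equation}\label{eq:fibre}
\varphi(R(w,w')w'')=-[[\varphi w,\varphi w'],\varphi w''].
\end{equation}
Thus $[[\q,\q],\q]\subset\q$ and $\lk$ is a subalgebra of $\so(H)$. It is normalised by $J$, since $J$ commutes with $[\q,\q]$ and $[J,a]=2Ja$ for $a\in\q$.

For non-zero $a\in\q$ we have $[a,Ja]=-2Ja^2\ne0$. The centre of $\lk$ is stable under conjugation by $J$, so it lies in $[\q,\q]\subset[\lk,\lk]$. As $\lk$ is reductive, the centre is zero.

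Each $\lk_i$ is preserved by $\ad J$, so $\q$ is the sum of the spaces $\q_i=\q\cap\lk_i$. These are non-zero, because $\q$ generates $\lk$. They are the isotropy modules of symmetric pairs of the distinct simple algebras $\lk_i$, and so are irreducible and inequivalent under $[\q,\q]$. By \eqref{eq:fibre}, the metric of $W$ transported to $\q$ is $[\q,\q]$-invariant. This gives \eqref{eq:mu}.

Finally, $R(\cdot,w)w$ takes values in $W$. So \eqref{eq:fibre} gives
\[
\Ric(w,w)=-\tr_\q(\ad\varphi w)^2=\sum_\alpha\lvert[\varphi w,a_\alpha]\rvert^2
\]
for an orthonormal basis $a_\alpha$ of $\q$. This is positive, since $[\varphi w,J\varphi w]\ne0$.
\end{proof}

On a simply-connected manifold all these objects extend $D$-parallelly, and the $\mu_i$ are constant. Let $K\subset\SO(H)$ be the connected group with Lie algebra $\lk$.

\begin{proposition}\label{prop:fibration}
Let $M$ be complete and simply-connected with $V=H+W$. Then $W$ is the vertical bundle of a Riemannian submersion $\pi\colon M\to B$, with $B$ complete and simply-connected, and the $\lk_i$ descend to parallel subbundles of $\so(TB)$.

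The map $p\mapsto J_p|_H$ identifies $M$ with a bundle of complex structures on $TB$, stable under parallel transport, whose fibres are $K$-orbits. Under this identification $H$ is the Levi-Civita horizontal bundle and $w$ corresponds to $[\varphi w,J]$. Furthermore,
\begin{gather}
R^B(x,y)=R(x,y)|_H+(1-t)\varphi(xy),\label{eq:RB}\\
(a,R^B(x,y))=\frac{1-t}{s\mu_i}\,g(ax,y)\qquad\text{for all $a\in\lk_i$.}\label{eq:scalar}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{eq:S} and \eqref{eq:twostep} we have $S_ww'=0$. So $W$ is integrable, with totally geodesic leaves on which $D$ is the Levi-Civita connection. The leaves are complete and K\"ahler. By \eqref{eq:fibre} and Lemma~\ref{lem:k}, their Ricci tensor is parallel and positive. They are therefore compact, by Myers' theorem, and simply-connected, by \cite{Kobayashi}. Reeb stability now shows that the leaf space $B$ is a manifold and that $\pi$ is a fibre bundle. In particular, $B$ is simply-connected.

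Extend $\varphi$ by zero on $H$, and consider the metric connection
\[
D'=D+\varphi\qquad\text{on }H\cong\pi^*TB.
\]
By \eqref{eq:twostep}, $D'_wx=[w,x]_H$. Thus horizontal lifts of vector fields are $D'$-parallel along the fibres. It follows that the metric of $H$ descends to a metric on $B$, which is complete. For horizontal arguments \eqref{eq:S} gives $D'_xy=(\nabla_xy)_H$. Hence $D'$ is the pull-back of the Levi-Civita connection of $B$, and \eqref{eq:RB} follows from \eqref{eq:change}.

Each bundle $\lk_i$ is $D$-parallel and is normalised by $\varphi(W)$. It is therefore $D'$-parallel, and descends as claimed. For the section $J|_H$ we have
\[
D'_xJ=0,\qquad D'_wJ=[\varphi w,J].
\]
The first equation gives the statements about parallel transport and $H$. The second shows that $p\mapsto J_p|_H$ maps each compact fibre into one $K$-orbit by a local diffeomorphism, and so by a covering. Now $\ad J$ acts on the semi-simple algebra $\lk$ as $\ad z$ for some $z\in\lk$. Then $J-z$ commutes with $K$, so $K\cdot J$ is isomorphic to the adjoint orbit of $z$. This is simply-connected, so the covering is a diffeomorphism.

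In \eqref{eq:RB}, the first term commutes with $J$ and is thus orthogonal to $\q$. Hence \eqref{eq:mu} gives \eqref{eq:scalar} for $a\in\q_i$. As $p$ moves in its fibre, $\q_i$ runs through all its $K$-conjugates. These span $\lk_i$, which proves \eqref{eq:scalar} in general.
\end{proof}

We can now complete the classification.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The listed spaces, and hence their products, have parallel torsion by Section~\ref{sec:models}. For the converse we may assume that $M$ is neither K\"ahler nor a non-trivial Hermitian product. By Lemma~\ref{lem:split} and Proposition~\ref{prop:algebra}, either $V$ is simple or $V=H+W$ with $W\ne0$. The first case is covered by Proposition~\ref{prop:simple}. In the second we apply Proposition~\ref{prop:fibration}.

\emph{Suppose that $t=1$.} By \eqref{eq:RB}, the curvature of $B$ commutes with every complex structure in the fibre. Since $M$ is stable under parallel transport, so does $\Hol(B)$. Thus a fibre $F=K\cdot J$ consists of parallel complex structures, and $M=F\times B$. This is a Riemannian product by \eqref{eq:mu}. The tangent vectors $[a,J]=-2Ja$ of $F$ commute with $\Hol(B)$, and hence so does $\lk$.

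It follows that $\lk$ preserves the tangent space of each irreducible de Rham factor of $B$. It acts there non-trivially, within a commutant which is $\bR$, $\bC$ or $\mathbb H$. As $\lk$ is semi-simple, the commutant is $\mathbb H$ and the factor is hyperk\"ahler. Finally, $\q=J\q$ is a Lie triple system, so $F$ is totally geodesic and complex. This is (vi).

\emph{From now on let $t\ne1$.} By \eqref{eq:RB}, the part of $R^B(x,y)$ that anti-commutes with $J$ is $(1-t)\varphi(xy)$. These elements span $\q$, and the metric of $W$ satisfies \eqref{eq:condition}, which therefore determines it. So we need only identify $B$ and the bundle of complex structures. The metric and the sign conditions in (iv) and (v) then follow from the computations in Section~\ref{sec:models}.

Equation \eqref{eq:scalar} says that the curvature operator of $B$ is a non-zero constant on each $\lk_i$. Hence $\lk\subset\hol(B)$, and $\lk$ is an ideal because it is parallel. Each $\lk_i$ thus lies in the holonomy algebra of a single de Rham factor $B_\alpha$. Put $\lk^\alpha=\lk\cap\hol(B_\alpha)$. Since $\lk H=H$, we have $TB_\alpha=\lk^\alpha H$. By \eqref{eq:mu} and the definition of $\varphi$, the spaces $\lk^\alpha H+\varphi^{-1}(\lk^\alpha)$ are mutually orthogonal, complex, $\hol$-invariant ideals of $V$. Lemma~\ref{lem:split} then shows that $B$ is irreducible.

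\emph{Suppose that $B$ is symmetric.} Then $\hol(B)$ is spanned by the operators $R^B(x,y)$, and it contains every skew endomorphism that annihilates $R^B$, see \cite[Chapter~V]{Helgason}. Here $\Delta=0$, so $R$ has type $(1,1)$ by \eqref{eq:R20}. The first term of \eqref{eq:RB} is therefore invariant under the rotations $e^{\vartheta J}$ of $H$. So is the second, because
\[
\varphi\bigl((e^{\vartheta J}x)(e^{\vartheta J}y)\bigr)=e^{2\vartheta J}\varphi(xy)=e^{\vartheta J}\varphi(xy)e^{-\vartheta J}.
\]
Thus $z=J|_H$ lies in $\hol(B)$. By \eqref{eq:RB} we have $\hol(B)=\lel+\q$, with $\lel$ the centraliser of $z$. In particular, the fibre $K\cdot J$ is the whole orbit $\Hol(B)\cdot J$. The isometry algebra $\ls=\lel+\q+H$ of $B$ is graded by $z$ as in Section~\ref{sec:models}. Its complexification is simple, because $B$ is irreducible and its involution $\exp(\pi\ad z)$ is inner. This is (v).

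\emph{Suppose that $B$ is not symmetric.} Let $\lk'$ be the ideal of $\hol(B)$ orthogonal to $\lk$. Differentiating \eqref{eq:scalar} shows that each $\nabla_vR^B$ is an algebraic curvature tensor with values in $\lk'$. Some such tensor is non-zero. By Berger's theorem \cite[Chapter~10]{Besse}, $\hol(B)$ is one of
\[
\so(2m),\quad \lie u(m),\quad \lie{su}(m),\quad \lsp(r)+\lsp(1),\quad \lsp(r),\quad \lie{spin}(7),
\]
where $\dim B=2m\geqslant4$. As $\lk$ is semi-simple and non-zero, $\lk'$ must be the centre of $\lie u(m)$, or $\lsp(1)$ with $r\geqslant2$, or $\lsp(r)$ with $r\geqslant1$ and $\lk=\lsp(1)$.

In the first two cases, a curvature tensor with values in $\lk'$ can be written as $\sum c_\alpha\omega_\alpha\otimes\omega_\alpha$, using one K\"ahler form or a quaternionic triple. The Bianchi identity says that $\sum c_\alpha\omega_\alpha\wedge\omega_\alpha=0$. In these dimensions this forces all $c_\alpha=0$, so both cases are excluded. Hence $\lk=\lsp(1)$ and $B$ is quaternionic K\"ahler. For $r=1$ this last assertion follows from \eqref{eq:scalar}, with $B$ oriented so that $\lk=\Lambda^2_+$.

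Write $J=z+J'$, where $z\in\lsp(1)$ and $J'$ commutes with $\lsp(1)$. A non-zero $a\in\q=[z,\lsp(1)]$ is invertible and anti-commutes with both $J$ and $z$. It thus both commutes and anti-commutes with $J'$, so $J'=0$. Hence $M$ is the twistor space of $B$, and this is (iv).
\end{proof}

\section{Consequences}\label{sec:consequences}

We first deduce the classification that Ni and Zheng asked for.

\begin{theorem}\label{thm:AS}
Let $t\ne0,2$. The complete simply-connected Hermitian manifolds for which $\nabla^t$ is Ambrose--Singer are exactly the products of
\begin{itemize}
\item Hermitian symmetric spaces, including $\bC^k$;
\item spaces of the kinds \textup{(ii)}, \textup{(iii)} and \textup{(v)} in Theorem~\ref{thm:main};
\item spaces of kind \textup{(vi)} with $B$ Euclidean.
\end{itemize}
\end{theorem}

\begin{proof}
It is enough to decide which factors in Theorem~\ref{thm:main} have $DR=0$. For K\"ahler factors these are the symmetric ones. For (ii) and (iii), we saw that $DR=0$ in the proof of Proposition~\ref{prop:simple}.

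For the other factors, $DR=0$ makes the right side of \eqref{eq:RB} $D$-parallel. As $D=D'$ in horizontal directions, $B$ is then symmetric. For $t\ne1$ the proof of Theorem~\ref{thm:main} gives (v). For $t=1$ the base is also Ricci-flat, and so is Euclidean.

Conversely, in these two cases the bundle $P$ of Proposition~\ref{prop:twistor} is a transitive group of isometries of $B$. The form $\omega_\lel$ is the $\lel$-component of its Maurer--Cartan form. So $D$ is the canonical connection of a reductive homogeneous space and has parallel curvature.
\end{proof}

Their second question has a positive answer, and neither compactness nor completeness is needed.

\begin{theorem}\label{thm:ricci}
Let $M$ be any Hermitian manifold on which $\nabla^t$ has parallel torsion, with $t\ne0,2$. Then $M$ is balanced. If $\Ric(\bar X,X)=0$ for all $X\in T^{1,0}M$, then $M$ is K\"ahler. In particular, if $\nabla^t$ is Ambrose--Singer and its third Ricci curvature vanishes, then it is flat.
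\end{theorem}

\begin{proof}
Proposition~\ref{prop:algebra}, equation \eqref{eq:Rsimple} and Lemma~\ref{lem:k} are statements at one point, so they apply. Each $L_X$ is nilpotent on $V_0$ and trace-free on the simple summands. Thus $\tr L_X=0$, which is the balanced condition.

The map $Z\mapsto\Delta(Z,Y)X$ is $L_XL_Y+L_YL_X-L_{YX}$. For $X\ne0$ in a simple summand, \eqref{eq:Rsimple} and \eqref{eq:sigma} therefore give
\[
\Ric(\bar X,X)=s^2\tr(L_{\sigma X}L_X)=-s^2\tr(L_X^*L_X)<0.
\]
For $X\ne0$ in $W$, the real part of $\Ric(\bar X,X)$ is positive by Lemma~\ref{lem:k}. So under the Ricci hypothesis there are no simple summands and $W=0$. Then $T=0$ and $M$ is K\"ahler. If the curvature is also parallel, then $M$ is locally symmetric and Ricci-flat, hence flat.
\end{proof}

\begin{corollary}
If $M$ is complete and simply-connected and $\nabla^t$ has parallel torsion for two different real values of $t$, then $M$ is a product of a K\"ahler manifold and complex simple Lie groups with standard metrics.
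\end{corollary}

\begin{proof}
The tensor $\nabla^tT$ is affine in $t$, so it vanishes for all $t$, and each $L_x-L_x^*$ is a derivation. Derivations preserve $VV$, whereas $(L_x-L_x^*)W\subset H$ for $x\in H$. So $\varphi=0$ and $W=0$. Now apply Theorem~\ref{thm:main} with any $t\ne0,2/3,2$.
\end{proof}

For $t=2$, Ni and Zheng conjectured that an Ambrose--Singer Bismut connection on a compact or complete manifold is flat if its first and third Ricci curvatures vanish. They proved this in complex dimension at most four \cite[Conjecture~1.6 and Theorem~1.7]{NZ}. Here the first Ricci curvature is the trace of $R(a,b)$ on $T^{1,0}M$. One more change of connection by an equivariant map shows that their bound on the dimension is sharp. The metric below belongs to the Calabi--Eckmann family, whose Bismut Ricci curvatures were computed by Andrada and Tolcachier \cite{AT}; we only choose the parameters and verify the result directly.

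\begin{proposition}
In each complex dimension $n\geqslant5$ there is a compact Hermitian manifold whose Bismut connection is Ambrose--Singer, has vanishing first and third Ricci curvatures, and is not flat.
\end{proposition}

\begin{proof}
Taking products with flat tori, it is enough to treat $n=5$. Let $M=S^5\times S^5$, fibred over $B=\CP^2\times\CP^2$. Give $B$ the product of Fubini--Study metrics with Einstein constant $1$. Let $J_i$ be the complex structure of the $i$th factor, extended by zero, and put $\omega_i=g_B(J_i\cdot,\cdot)$. Scale the Hopf connection forms so that $d\theta_i=\omega_i$, and let $\xi_i$ be the dual vertical fields. Put
\[
g=g_B+\sum_{i,j}h_{ij}\,\theta_i\otimes\theta_j,\qquad h_{11}=h_{22}=1,\quad h_{12}=h_{21}=-\tfrac12.
\]
Let $J$ be $J_1+J_2$ on horizontal vectors and rotation through a right angle on vertical ones.

Let $D^0$ be the connection that makes the $\xi_i$ parallel and is pulled back from $B$ on the horizontal bundle. Its torsion is $\sum\omega_i\otimes\xi_i$. Set $D=D^0+\varphi$, where $\varphi(v)=\sum g(v,\xi_i)J_i$. Then $D$ preserves $g$ and $J$, and its torsion is the three-form $\sum g(\xi_i,\cdot)\wedge\omega_i$. This form has no $(3,0)$-part, so $J$ is integrable and $D$ is the Bismut connection. By \eqref{eq:change},
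\[
R(x,y)=R^B(x,y)+\sum_{i,j}h_{ij}\,\omega_i(x,y)J_j,
\]
and $R$ vanishes on vertical vectors. Torsion and curvature are $D^0$-parallel and are annihilated by $J_1$ and $J_2$, so they are $D$-parallel.

The Ricci tensor is $1-h_{ii}=0$ times the metric on the $i$th factor of $B$, and has no other components. The complex trace of $R$ is
\[
\sqrt{-1}\,\sum_i(-1+2h_{i1}+2h_{i2})\,\omega_i=0.
\]
However, for $x,y$ tangent to the first factor of $B$, the operator $R(x,y)$ acts on the second as $-\frac12\omega_1(x,y)J_2$. So $D$ is not flat.
\end{proof}

\end{document}
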